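\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\setlist[enumerate,1]{label={(\arabic*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\QI}{\mathcal{QI}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\BS}{\operatorname{BS}}

\begin{document}
\begin{center}
{\LARGE\bf Quasi-isometric rigidity for graphs of free and hyperbolic manifold groups: a classification}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine exactly which groups are quasi-isometrically rigid among the finite graphs of groups whose edge groups are virtually cyclic and whose vertex groups are virtually free groups, closed hyperbolic surface groups, closed hyperbolic 3-manifold groups, or their virtually special analogues in higher dimensions. This extends the rigidity theorems of Shepherd--Woodhouse and Taam--Touikan, and supplies their converse. We also show that some restriction on the vertex groups is necessary: there are non-commensurable one-ended virtually special hyperbolic groups with isomorphic Cayley graphs, whose JSJ decompositions are non-trivial and have no hanging vertex groups.
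\end{abstract}

\tableofcontents

\section{Introduction}

We begin with a special case of our results that can be stated without JSJ theory.

\begin{thm}\label{thm:sample}
Let $M$ be a closed hyperbolic 3-manifold. Let $A$ be a non-abelian free group of finite rank, or the fundamental group of a closed hyperbolic surface or 3-manifold. Let
\[G=\langle \pi_1M, A\mid w_1=w_2\rangle,\]
where $w_1\in\pi_1M$ and $w_2\in A$ are non-trivial and are not proper powers. Suppose that $A$ has no free or cyclic splitting in which $w_2$ is elliptic. Then every finitely generated group quasi-isometric to $G$ is abstractly commensurable to $G$.
\end{thm}

The splitting condition is automatic if $A$ is a 3-manifold group. It says that $w_2$ fills if $A$ is a surface group, and it holds for generic $w_2$ if $A$ is free.

In this paper \emph{commensurable} means abstractly commensurable, unless we are speaking of subgroups of a given group. A finitely generated group is \emph{quasi-isometrically rigid} if it is commensurable to every finitely generated group quasi-isometric to it. At the other extreme, we call it \emph{far from rigid} if it is quasi-isometric to infinitely many pairwise non-commensurable torsion-free groups. Such a group also fails the weaker version of rigidity in which finite normal subgroups are ignored.

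The closest earlier result is due to Shepherd and Woodhouse \cite[Theorem 1.3]{SW}. They proved rigidity for one-ended groups that are hyperbolic relative to virtually abelian subgroups and whose JSJ vertex groups are virtually free and not quadratically hanging. Taam and Touikan \cite{TT} proved rigidity for hyperbolic groups whose non-cyclic JSJ vertex groups are rigid closed surface groups. For cyclic amalgams of higher dimensional hyperbolic manifold groups, Mosher, Sageev and Whyte \cite{MSW2} showed that a quasi-isometric group splits with commensurable vertex groups. Margolis, Shepherd, Stark and Woodhouse \cite{MSSW} obtained commensurability of the whole group for certain non-elementary edge groups, and pointed out that their strategy breaks down for two-ended ones.

In the negative direction, rigidity fails for many surface amalgams \cite{Stark17,DST}. Stark \cite{Stark18} found infinitely many commensurability classes in the quasi-isometry class of a one-ended non-Fuchsian hyperbolic group with no rigid vertex groups, provided that the class contains a group generated by torsion. Rigidity also fails for higher Baumslag--Solitar groups \cite{Whyte01}, for many free products \cite{Whyte99,LS}, and for an example with a $\Z\times\F_2$ peripheral subgroup \cite[Section 7]{SW}.

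\subsection{The family of groups $\mathscr{D}$}

Let $\mathscr V$ consist of the finitely generated virtually free groups, together with the virtually special groups that are virtually fundamental groups of closed real hyperbolic manifolds. (For us, special means compact special. In dimensions 2 and 3 virtual specialness is automatic \cite{Agol}.) Let $\mathscr D$ be the family of fundamental groups of finite graphs of groups with vertex groups in $\mathscr V$ and with finite or two-ended edge groups. It contains the whole family $\mathscr C$ of \cite{SW}, in which the vertex groups are virtually free. Groups in $\mathscr D$ need not be one-ended, relatively hyperbolic or residually finite.

JSJ decompositions are always taken over two-ended subgroups, and that of a virtual closed surface group is trivial. A vertex group is \emph{hanging} if, together with its incident edge groups, it is virtually a compact hyperbolic surface group with its boundary subgroups. These are the QH vertex groups of \cite{SW}. The \emph{one-ended factors} of a finitely presented group are the one-ended vertex groups of its Dunwoody--Stallings decomposition. A virtually free group has none, and a one-ended group is its own only factor.

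\begin{thm}\label{thm:main}
A group $G\in\mathscr D$ is quasi-isometrically rigid if and only if one of the following holds.
\begin{enumerate}
\item $G$ is one-ended and hyperbolic relative to a (possibly empty) family of virtually abelian subgroups, and its JSJ decomposition is non-trivial and has no hanging vertex group.
\item $G$ is virtually a closed hyperbolic surface group.
\item Each one-ended factor of $G$ is commensurable to $\Z\times\F_2$, or to a Baumslag--Solitar group $\BS(1,n)$ with $n\geq1$.
\end{enumerate}
In all other cases $G$ is far from rigid.
\end{thm}

Most of the work lies in the next theorem, which applies beyond $\mathscr D$. We write $\QI(A,\cP)$ for the group of quasi-isometries of a vertex group $A$ that preserve the line pattern $\cP$ given by its incident edge groups.

\begin{thm}\label{thm:JSJ}
Let $G$ be a finitely presented one-ended group with a non-trivial JSJ decomposition whose vertex groups are hyperbolic, virtually special, and not all two-ended. Suppose that each vertex group $A$ is virtually free or has finite index image in $\QI(A,\cP)$. If $G$ has no hanging vertex group and is hyperbolic relative to virtually abelian subgroups, then $G$ is quasi-isometrically rigid. Otherwise $G$ is far from rigid.
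\end{thm}

One would like to remove the hypothesis on $\QI(A,\cP)$, at least for hyperbolic $G$. Indeed, the introduction of \cite{SW} lists just three known causes of non-rigidity among hyperbolic groups: symmetric spaces, infinitely many ends, and hanging vertex groups. Likewise, the authors of \cite{MSSW} wonder whether symmetric spaces are the only source of non-commensurable hyperbolic groups with a common model geometry. We show that a hanging vertex group destroys rigidity even without this hypothesis (Proposition \ref{prop:hanging}). The converse, however, is false.

\begin{thm}\label{thm:counter}
There are torsion-free, one-ended, virtually special hyperbolic groups $G_0$ and $G_1$ that have isomorphic Cayley graphs but are not commensurable, and whose JSJ decompositions are non-trivial and have no hanging vertex groups.
\end{thm}

We do not locate the exact boundary between Theorems \ref{thm:JSJ} and \ref{thm:counter}. For example, we do not settle the case of general limit groups.

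\subsection{Summary of the proof}

The proof of rigidity follows the plan of \cite{SW}. We colour the oriented edges of the tree of cylinders by their orbits under quasi-isometries, and look for common covers of vertex spaces in which boundary circles of the same colour are paired up evenly. For free vertex groups these covers are provided by \cite{SW}. For manifold groups we get them by averaging over a finite quotient of $\QI(A,\cP)$. We then show that cylindrical vertex spaces have covers with exactly the same property. Once both kinds of vertex are on the same footing, one normalisation solves all the gluing equations.

For the converse we first build a supply of torsion-free groups quasi-isometric to $G$. They need not be commensurable to $G$, so no separability assumption on $G$ is required. We then vary the genus of a hanging surface, the lengths of the edges at an unbalanced cylinder, or the rank of a cylinder, and detect each variation up to commensurability. The groups of Theorem \ref{thm:counter} differ by a twist that can be undone in an infinite cover but in no finite one.

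\subsection{Outline of the paper}

Section \ref{sec:prelim} collects background, and Section \ref{sec:torsion} deals with torsion. Sections \ref{sec:local} and \ref{sec:global} prove the rigidity half of Theorem \ref{thm:JSJ}, and Section \ref{sec:failure} proves the other half. Theorems \ref{thm:main} and \ref{thm:sample} are deduced in Section \ref{sec:class}, and Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

We write $U\sim V$ if $U$ and $V$ are at finite Hausdorff distance, and $\lk(x)$ for the set of edges at a vertex $x$ (a loop counts twice). A statement holds for \emph{sufficiently divisible} $N$ if it holds for all positive multiples of some positive integer.

\subsection{Gluing quasi-isometries}

\begin{defn}(Compatible quasi-isometry)\\
Let $K$ and $K'$ be finitely generated groups with finite indexed families of subgroups $(E_i)$ and $(E'_j)$. Suppose that each $E'_j$ is identified with a finite index subgroup of some $E_{p(j)}$. A quasi-isometry $f:K'\to K$ is \emph{compatible} if there are a constant $D$ and a bijection $\beta:\bigsqcup_jK'/E'_j\to\bigsqcup_iK/E_i$ lying over $p$ with the following property. For all $j$ and $a'\in K'$ there is $a\in\beta(a'E_j')$ such that
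\[d(f(a'h),ah)\leq D\quad\text{for all }h\in E'_j.\]
\end{defn}

Compositions of compatible maps are compatible. A finite index subgroup $K'\leqslant K$ has an \emph{induced family}, with one subgroup $K'\cap gE_ig^{-1}$ for each double coset $K'gE_i$, identified with a subgroup of $E_i$ by conjugation. The inclusion is then compatible, with $a=a'g$.

The next lemma is a form of the tree of quasi-isometries construction of \cite{BN,CashenMartin}.

\begin{lem}\label{lem:glue}
Let $(G',\Gamma')$ and $(G,\Gamma)$ be finite graphs of finitely generated groups, and let $p:\Gamma'\to\Gamma$ be a graph morphism. Suppose that each edge group $G'_e$ is identified with a finite index subgroup of $G_{p(e)}$, and that for each vertex $x$ there is a quasi-isometry $f_x:G'_x\to G_{p(x)}$ compatible with the incident edge groups. Then there is a quasi-isometry $G'\to G$ inducing an isomorphism of Bass--Serre trees. On each coset of $G'_x$ it is uniformly close to a map of the form $a'g\mapsto af_x(g)$.
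\end{lem}
\begin{proof}
Choose a maximal tree and stable letters $t_e$ for $\Gamma$. Model $G$ by the graph on $G\times V\Gamma$ that contains a Cayley graph of $G_x$ on each \emph{vertex space} $gG_x\times\{x\}$, and an \emph{$e$-rung} from $(g,x)$ to $(gt_e,y)$ for each edge $e$ from $x$ to $y$. If $a,b$ are the ends of an $e$-rung, then so are $ah,bh$ for $h\in G_e$. Model $G'$ likewise. Below, $\approx$ denotes equality up to a uniformly bounded error.

We define a map $F$ one vertex space at a time, starting with some $f_x$ and moving outwards in the Bass--Serre tree. Suppose that $F$ has been defined on a vertex space as a translate of $f_x$, and that an $e$-rung leads from its point $a'$ to a point $b'$ of a new vertex space, of type $y$. Compatibility gives $a$ with $F(a'h)\approx ah$, and $g_0\in\beta(G'_e)$ with $f_y(h)\approx g_0h$, for $h\in G'_e$. Let $b$ be the other end of the $p(e)$-rung at $a$, and put $F(b'g)=bg_0^{-1}f_y(g)$ for $g\in G'_y$. Then $F(b'h)\approx bh$ for $h\in G'_e$.

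The bijections $\beta$ make the induced map of trees an isomorphism. The map $F$ is a uniform quasi-isometry on vertex spaces and sends each rung close to a rung. Every rung of the target is close to such an image, because $[G_{p(e)}:G'_e]<\infty$. Hence $F$, and the map assembled from quasi-inverses on the vertex spaces, are coarsely Lipschitz and coarsely inverse to each other.
\end{proof}

\subsection{Rigid line patterns}

\begin{defn}(Line pattern)\\
A \emph{line pattern} on a non-elementary hyperbolic group $A$ is a non-empty finite union $\cP$ of conjugacy classes of maximal two-ended subgroups, called \emph{lines}. A quasi-isometry of pairs $f:(A,\cP)\to(A',\cP')$ is a quasi-isometry for which there is a bijection $f_*:\cP\to\cP'$ with $f(P)\sim f_*P$. The self-quasi-isometries of $(A,\cP)$, up to bounded distance, form the group $\QI(A,\cP)$. Finite index subgroups inherit line patterns by intersection.

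The pair is \emph{hanging} if some finite index subgroup is a compact surface group whose lines are exactly the boundary subgroups. It is \emph{unsplit} if $A$ has no splitting over a finite or two-ended subgroup in which all lines are elliptic.
\end{defn}

\begin{defn}(Rigid pair)\\
The pair $(A,\cP)$ is \emph{rigid} if it is of one of the following types.
\begin{itemize}
\item \emph{Free type} \cite{CashenMacura}: it is quasi-isometric to a \emph{rigid tree}. This is a locally finite leafless tree with a family of geodesics, such that each quasi-isometry preserving the family is at bounded distance from a unique isometry.
\item \emph{Discrete type}: $A$ is virtually special, is not virtually free, and has finite index image in $\QI(A,\cP)$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:length}
Each type of rigidity is invariant under quasi-isometries of pairs. Moreover, one can assign a positive integer $\ell(P)$ to each line of each torsion-free rigid pair so that the following holds. If $f$ is a quasi-isometry between two such pairs, and $z,z'$ are generators of $P,f_*P$ pointing to corresponding ends, then
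\begin{equation}\label{eq:stretch}
\sup_{t\in\Z}d\big(f(z^t),(z')^{\lfloor\lambda t\rfloor}\big)<\infty\quad\text{for }\lambda=\ell(P)/\ell(f_*P).
\end{equation}
\end{lem}
\begin{proof}
Invariance of free type is clear. Fix one rigid tree for each quasi-isometry class. A quasi-isometry from a torsion-free pair $(A,\cP)$ to this tree yields a free cocompact action of $A$, and is close to an orbit map \cite[Section 2.5]{SW}. The action is unique up to conjugation by an isometry. Let $\ell(P)$ be the translation length of a generator of $P$. Since $f$ becomes an isometry of the tree, \eqref{eq:stretch} holds.

Now let $(A,\cP)$ be of discrete type. Then $H=\QI(A,\cP)$ acts properly and cocompactly on the distinct triples of $\partial A$. A quasi-isometry $f:(A,\cP)\to(A',\cP')$ identifies $H$ with $\QI(A',\cP')$. As $A'$ also acts properly and cocompactly on triples, $A'\to H$ has finite kernel and finite index image. So a finite index subgroup of $A'$ is cocompactly cubulated, and $A'$ is virtually special \cite{Agol}. This proves invariance.

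If $A$ and $A'$ are torsion-free then they embed in $H$. Let $\ell(P)$ be the index of $P$ in the $H$-stabiliser of that line. We have $z^p=(z')^q$ in $H$ for some $p,q>0$, and $q/p=\lambda$. The maps $f\circ z^{pt}$ and $(z')^{qt}\circ f$ are uniform quasi-isometries with the same boundary values, so they are uniformly close. Evaluating at the identity gives \eqref{eq:stretch}.
\end{proof}

We call $\ell(P)$ the \emph{length} of $P$. By \eqref{eq:stretch}, lengths are preserved by isomorphisms of pairs, and $\ell(P\cap A')=[P:P\cap A']\,\ell(P)$ if $A'\leqslant A$ has finite index.

The next proposition assembles known pattern rigidity theorems. The surface case goes back to Kapovich and Kleiner \cite{KK}; see also \cite{TT}.

\begin{prop}\label{prop:examples}
If $A\in\mathscr V$ and $(A,\cP)$ is unsplit and not hanging, then $(A,\cP)$ is rigid.
\end{prop}
\begin{proof}
Let $F\trianglelefteq A$ be a finite index subgroup that is free or is the fundamental group of a closed orientable hyperbolic $n$-manifold. It suffices to prove rigidity for $F$.

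If $n\geq3$, then by Schwartz \cite{Schwartz} every pattern-preserving quasi-isometry of $\mathbb H^n$ is close to an isometry. The isometries preserving the pattern form a closed subgroup. Its identity component fixes the endpoints of every line, so is trivial. The subgroup is therefore discrete, and contains $F$ with finite index.

In the other cases we first check that $F$ is unsplit. Splitting over a finite group relative to the pattern is detected by the Bowditch boundary \cite{Bowditch}, so $F$ has no such splitting. By \cite[Theorem 9.18]{GL}, $F$ has a cyclic JSJ tree relative to the pattern, which is invariant under pattern-preserving automorphisms and whose flexible vertices are QH. The action on this tree extends to $A$, so the tree is a point. Thus $F$ is unsplit, or is a surface group whose lines are boundary subgroups. In the second case every boundary subgroup is a line, as there is no relative free splitting. This would make the pair hanging.

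If $F$ is free, then it is rigid by \cite[Theorem 4.29]{Cashen}, \cite[Main Theorem]{CashenMacura} and \cite[Theorem C]{HT}. If $n=2$, then the closed geodesics of the pattern fill, so their lifts have connected union in $\mathbb H^2$. Suppose that $h\in\QI(A,\cP)$ fixes the endpoints of two crossing lifts $l$ and $m$. In each arc of $\partial\mathbb H^2-\partial l$, the endpoints of the lifts crossing $l$ are ordered like $\Z$. The map $h$ preserves this order and fixes one such endpoint, so it fixes them all. By connectedness $h$ fixes the endpoints of every lift, and so $h=1$. Hence $\QI(A,\cP)$ acts freely on ordered pairs of crossing oriented lifts. Since $F$ has finitely many orbits of these, it has finite index.
\end{proof}

\subsection{JSJ decompositions and trees of cylinders}

We use JSJ theory as in \cite{GL} and \cite[Sections 2.3--2.4]{SW}. Let $G$ be finitely presented and one-ended, and not virtually a closed surface group (the torus included). Each vertex group of a JSJ tree $T_J$ is either QH or elliptic in every splitting of $G$ over two-ended subgroups. A minimal splitting over two-ended subgroups whose vertex groups are all elliptic in every such splitting is a JSJ decomposition.

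\begin{defn}(Admissible group)\\
The group $G$ is \emph{admissible} if $T_J$ is not a point and its vertex groups are hyperbolic, virtually special, and not all two-ended.
\end{defn}

Let $G$ be admissible. A \emph{cylinder} is a maximal subtree of $T_J$ whose edge stabilisers are commensurable subgroups of $G$. The \emph{tree of cylinders} $T$ is the incidence graph between the set $V_0T$ of vertices of $T_J$ with non-elementary stabiliser and the set $V_1T$ of cylinders. We call the elements of $V_1T$ \emph{cylindrical vertices}, and write $\Gamma=T/G$. We recall the following from \cite[Section 2.4]{SW}.
\begin{itemize}
\item For $u\in V_0T$, the stabilisers of the edges at $u$ are distinct and form a line pattern $\cP_u$ on $G_u$. By the dichotomy above, $(G_u,\cP_u)$ is hanging or unsplit. We call $u$ hanging or rigid if this pair is.
\item For $v\in V_1T$, the group $G_v$ acts cocompactly on the corresponding cylinder $Y_v$, with two-ended stabilisers. We can view $\lk(v)$ as a $G_v$-invariant set of vertices of $Y_v$. It has at least two elements, by minimality of $T_J$.
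\end{itemize}

\begin{thm}[Papasoglu \cite{Pap05}; see {\cite[Theorems 2.7 and 2.8]{SW}}]\label{thm:Pap}
Let $G$ be admissible and let $f:G\to G'$ be a quasi-isometry. Then the JSJ vertex groups of $G'$ are hyperbolic, and there is a unique type-preserving isomorphism $\hat f:T\to T'$ of trees of cylinders with $f(G_x)\sim G'_{\hat f(x)}$ for all vertices and edges $x$. The induced maps $G_x\to G'_{\hat f(x)}$ are quasi-isometries. Moreover, given orbit representatives $e_i$ and $e'_j$ for the edges, the Hausdorff distance from $f(gG_{e_i})$ to $g'G'_{e'_j}$ is uniformly bounded whenever $\hat f(ge_i)=g'e'_j$.
\end{thm}

\begin{remk}\label{rem:recognise}
Distinct vertices of $T$ have stabilisers at infinite Hausdorff distance. So if $G'$ acts on a tree $S$, and some isomorphism $T\to S$ matches vertex stabilisers in the way that $\hat f$ does, then the resulting isomorphism $S\to T'$ is $G'$-equivariant. In particular, $T$ is the tree of cylinders of every finite index subgroup of $G$. The same remark identifies the trees of cylinders of the groups that we build using Lemma \ref{lem:glue}.
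\end{remk}

\begin{remk}\label{rem:relhyp}
An admissible group is hyperbolic relative to virtually abelian subgroups if and only if its cylinder stabilisers are virtually abelian. Indeed, it is hyperbolic relative to its cylinder stabilisers \cite[Proposition 3.15]{SW}. Conversely, in a relatively hyperbolic group the commensurator of an infinite cyclic subgroup is two-ended or parabolic \cite{Osin06}.
\end{remk}

\subsection{Omnipotence and volume}

\begin{thm}[Omnipotence; Wise \cite{Wise21}]\label{thm:omni}
Let $A$ be hyperbolic and virtually special, and let $A_0\leqslant A$ have finite index. Let $P_1,\dots,P_k$ be pairwise non-conjugate maximal two-ended subgroups, with infinite cyclic subgroups $\langle z_i\rangle\trianglelefteq P_i$. For all sufficiently divisible $n_1,\dots,n_k$ there is a torsion-free finite index subgroup $A'\trianglelefteq A$, contained in $A_0$, with $A'\cap P_i=\langle z_i^{n_i}\rangle$ for all $i$.
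\end{thm}

This is the usual consequence of the Malnormal Special Quotient Theorem. We may take $A_0$ to be normal and torsion-free, and to contain the $z_i^{n_i}$. The quotient of $A$ by these elements is virtually special, and each $P_i/\langle z_i^{n_i}\rangle$ embeds in it \cite{Osin07}. Now intersect $A_0$ with the preimage of a torsion-free finite index normal subgroup of the quotient.

Lazarovich \cite{Laz} proved that isomorphic finite index subgroups of a non-elementary hyperbolic group have equal index. After choosing a base group in each commensurability class, we therefore obtain a positive isomorphism invariant $\vol$ of non-elementary hyperbolic groups with $\vol(A')=[A:A']\vol(A)$. On free groups it is proportional to the Euler characteristic.

\section{Balanced cylinders and torsion}\label{sec:torsion}

\begin{defn}(Cylinder group)\\
A \emph{cylinder group} is a group $C$ acting cocompactly and without inversions on a tree $Y$, with two-ended vertex and edge stabilisers. Fix an elliptic element $z$ of infinite order. The \emph{modular homomorphism} $\Delta:C\to\Q^*$ is given by $\Delta(g)=s/r$, where $gz^rg^{-1}=z^s$ and $r\neq0$. It does not depend on $z$. We say that $C$ is \emph{balanced} if $|\Delta|$ is trivial.
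\end{defn}

The number $|\Delta(g)|$ is a product of ratios of indices of edge groups in vertex groups, taken along a path from $y$ to $gy$ in $Y$. So the image of $|\Delta|$ depends only on the graph $Y/C$ and these indices.

\begin{lem}\label{lem:cyl}
Let $C$ be a cylinder group.
\begin{enumerate}
\item If $C$ is balanced, then it has a finite index normal subgroup $Z\times F$, where $Z\cong\Z$ fixes $Y$ pointwise and $F$ is a finitely generated free group acting freely on $Y$.
\item There is a constant $K$ such that $[C_y:C_y\cap H]\leq K[C_{y'}:C_{y'}\cap H]$ for all vertices $y,y'$ of $Y$ and all finite index subgroups $H\leqslant C$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $z$ to fix a vertex in each orbit. For each $g$ in a finite generating set choose a relation $gz^{r}g^{-1}=z^{s}$. Let $m$ be the product of the exponents $r$, and put $Z=\langle z^m\rangle$.

If $C$ is balanced then $Z$ is normal, so it fixes $Y$ pointwise, and $C/Z$ is virtually free. Intersect the centraliser of $Z$ with the preimage of a free normal subgroup of finite index. This is a central extension of a free group, which gives (1).

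In any finite quotient of $C$ the images of $z^r$ and $z^s$ have the same order, so they generate the same subgroup. Thus $g$ normalises this cyclic group and all of its subgroups. It follows that $Z$ has normal image in every finite quotient, so all orbits of all conjugates of $Z$ on $C/H$ have the same size $o$. Each $C_y$ contains a conjugate of $Z$ with index at most some constant $K$. Hence $o\leq[C_y:C_y\cap H]\leq Ko$.
\end{proof}

\subsection{Product form}

An admissible group is in \emph{product form} if it is torsion-free and each cylinder stabiliser is a product $Z_v\times F_v$, where $F_v$ is free and $G_e=Z_v\cong\Z$ for all $e\in\lk(v)$. For virtually free vertex groups the following result is in \cite[Section 3]{SW}.

\begin{prop}\label{prop:product}
An admissible group whose cylinder stabilisers are balanced has a finite index subgroup in product form.
\end{prop}
\begin{proof}
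For $v\in V_1\Gamma$ take $D_v=\langle z_v\rangle\times F\trianglelefteq G_v$ from Lemma \ref{lem:cyl}(1), and let $\hat G_v$ be the kernel of $D_v\to H_1(D_v;\Z/n)$. This is normal in $G_v$, is the product of $\langle z_v^n\rangle$ with a free group, and meets each incident edge group in $\langle z_v^n\rangle$. For sufficiently divisible $n$, Theorem \ref{thm:omni} gives torsion-free finite index subgroups $\hat G_u\trianglelefteq G_u$, for $u\in V_0\Gamma$, that meet the edge groups in these same subgroups. So $G$ maps onto a graph of the finite groups $G_x/\hat G_x$. The preimage of a free subgroup of finite index is as required.
\end{proof}

\subsection{Torsion-free models}

When there are unbalanced cylinders we remove torsion by a quasi-isometry instead. Given a two-ended group $E$, fix an infinite cyclic normal subgroup, and let $E[N]$ be the subgroup of it that has index $N$ in $E$. If $E'\leqslant E$ has index $i$, then $E'[N]$ is the index $i$ subgroup of $E[N]$ for sufficiently divisible $N$. In particular, the choice of cyclic subgroup is eventually irrelevant.

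\begin{lem}\label{lem:GBS}
Let $C$ be a cylinder group with $\Delta>0$. For sufficiently divisible $N$, let $B$ be the graph of infinite cyclic groups obtained from $Y/C$ by replacing each vertex and edge group $E$ with $E[N]$. Up to isomorphism this graph of groups is independent of $N$, and $|\Delta|(B)=|\Delta|(C)$. There is a quasi-isometry $B\to C$ compatible with the families of vertex groups.
\end{lem}
\begin{proof}
Replacing $N$ by $kN$ replaces all generators by their $k$th powers, and the indices are those of $Y/C$. This gives the first two assertions. Since $\Delta>0$, each $E[N]$ is central in $E$. For an edge group $E'\leqslant E$ choose any bijection $\beta:E[N]/E'[N]\to E/E'$. Given $a'\in E[N]$, choose $a\in\beta(a'E'[N])$ at bounded distance from $a'$. Then $d(a'h,ah)=d(a',a)$ for $h\in E'[N]$. So the inclusions $E[N]\to E$ are compatible, and Lemma \ref{lem:glue} gives the result.
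\end{proof}

\begin{prop}\label{prop:models}
Let $G$ be admissible, and prescribe a finite index subgroup of $G_u$ for each $u\in V_0\Gamma$. For sufficiently divisible $N$ there is a torsion-free admissible group $G_N$, quasi-isometric to $G$, whose quotient graph maps onto $\Gamma$ and has the following properties.
\begin{enumerate}
\item The vertex groups over $u\in V_0\Gamma$ are finite index subgroups of the prescribed subgroup, with the induced line patterns.
\item The vertices over $v\in V_1\Gamma$ have valence at least two. Their group $B_v$, with its incident edge groups, is independent of $N$, and $|\Delta|(B_v)$ has finite index in $|\Delta|(G_v)$.
\item If all vertices in $V_0\Gamma$ are rigid, then the lengths of the edge groups of $G_N$, divided by $N$, lie in a finite set independent of $N$.
\end{enumerate}
\end{prop}
\begin{proof}
For $v\in V_1\Gamma$ choose a finite index subgroup $C_v\trianglelefteq G_v$ on which $\Delta>0$ and which is not transitive on the link of $v$ in $T$. If $G_v$ is balanced, we can take $\hat G_v$ from the proof of Proposition \ref{prop:product} with $n=2$. Otherwise $|\Delta|(G_v)$ is a non-trivial free abelian group, so $G_v$ has an index two subgroup containing all the edge stabilisers, and we intersect this with $\Delta^{-1}(\Q_{>0})$.

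Give $C_v$ the family induced by the edge groups at $v$. This family consists of at least two of the vertex groups of $Y_v/C_v$. Lemma \ref{lem:GBS} gives a group $B_v$, with a corresponding family, and a compatible quasi-isometry $B_v\to C_v\to G_v$. For an edge $e$ of $\Gamma$ at $v$, put $E_e=G_e\cap C_v$ and $\delta_e=[G_e:E_e]$. The family of $B_v$ has $[G_v:C_v]/\delta_e$ members over $e$, each identified with $E_e[N]$.

For $u\in V_0\Gamma$, Theorem \ref{thm:omni} gives a torsion-free $A_u\trianglelefteq G_u$ inside the prescribed subgroup, with $A_u\cap G_e=E_e[N]$ for all $e\in\lk(u)$. Its induced family has $[G_u:A_u]/(\delta_eN)$ members over $e$, each again identified with $E_e[N]$.

For a sufficiently divisible $M$, take $MN/[G_u:A_u]$ copies of each $A_u$ and $M/[G_v:C_v]$ copies of each $B_v$. There are then $M/\delta_e$ subgroups over each end of $e$. Match them arbitrarily, amalgamate using the identifications with $E_e[N]$, and let $G_N$ be the fundamental group of a component. Lemma \ref{lem:glue} and Remark \ref{rem:recognise} apply, and give (1) and (2). Part (3) holds because $E_e[kN]$ has index $k$ in $E_e[N]$.
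\end{proof}

\section{Common covers of vertex spaces}\label{sec:local}

In this section $G$ and $G'$ are quasi-isometric admissible groups in product form, with trees of cylinders $T,T'$ and quotient graphs $\Gamma,\Gamma'$. We assume that all non-cylindrical vertices are rigid and that all cylinder stabilisers are $\Z$ or $\Z^2$. Each edge $e$ then has a length $\ell(e)$ by Lemma \ref{lem:length}.

\subsection{Definitions}

\begin{defn}(Colours, following \cite{SW})\\
An \emph{orientation} of an edge of $T$ or $T'$ is a choice of generator, or equivalently of an end, of its stabiliser. An orientation of a cylindrical vertex $v$ is a generator of $Z_v$. It orients all edges at $v$. Two vertices, oriented cylindrical vertices or oriented edges of $T\sqcup T'$ have the same \emph{colour} if one is carried to the other by a quasi-isometry whose source and target lie in $\{G,G'\}$.
\end{defn}

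Colours descend to $\Gamma$ and $\Gamma'$, and each colour occurs in both. The colour of an oriented edge determines the colours of its reverse, its rigid endpoint and its oriented cylindrical endpoint. Vertices of the same colour meet the same set of colours of oriented edges.

For $x\in V\Gamma$, let $X_x$ be an aspherical complex with fundamental group $G_x$ that contains disjoint circles $S_e$ representing the incident edge groups. We call these its \emph{boundary circles}, and give $S_e$ length $\ell(e)$. The space $X_x$ is unique up to homotopy equivalence relative to its boundary. Gluing along boundary circles gives a space $X$ with $\pi_1X=G$. Define $X'_{x'}$ and $X'$ in the same way. Boundary circles of finite covers inherit lengths, and their orientations inherit colours.

\begin{defn}(Equidistributed common cover)\\
Let $x\in V\Gamma$ and $x'\in V\Gamma'$ have the same colour. A \emph{common cover} of $X_x$ and $X'_{x'}$ consists of non-empty finite covers $W\to X_x$ and $W'\to X'_{x'}$, possibly disconnected, and a homotopy equivalence $W\to W'$ that restricts to a colour-preserving isometry of the boundaries. We use it to identify the boundaries.

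For oriented boundary circles $s\subset X_x$ and $s'\subset X'_{x'}$, let $m(s,s')$ be the total length of the oriented boundary circles of $W$ lying over both. The common cover is \emph{equidistributed} if there are constants $k_c$ such that
\begin{equation}\label{eq:equi}
m(s,s')=k_c\,\ell(s)\ell(s')\quad\text{whenever $s$ and $s'$ both have colour $c$.}
\end{equation}
\end{defn}

\subsection{Rigid vertices}

A \emph{graph with fins} is the mapping cylinder of an immersion from a union of circles or lines to a graph. These circles or lines are its \emph{fins}. The following theorem builds on \cite{Woodhouse}.

\begin{thm}[Shepherd--Woodhouse {\cite[Theorem 4.7]{SW}}]\label{thm:fins}
Suppose that two finite graphs with coloured oriented fins have a common universal cover, whose colour-preserving automorphism group is transitive on the oriented fins of each colour. Then they have a common finite cover satisfying \eqref{eq:equi}.
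\end{thm}

\begin{lem}\label{lem:rigidcover}
Let $u\in V_0\Gamma$ and $u'\in V_0\Gamma'$ have the same colour. For any sufficiently divisible integers $\mu(e,e')$, indexed by $\lk(u)\times\lk(u')$, there is an equidistributed common cover of $X_u$ and $X'_{u'}$ in which each circle over $S_e$ and $S_{e'}$ has length $\mu(e,e')$.
\end{lem}
\begin{proof}
Lift $u$ and $u'$ to the trees, keeping the same names. There is a colour-preserving quasi-isometry $(G_u,\cP_u)\to(G'_{u'},\cP_{u'})$. So both groups embed in the colour-preserving subgroup $H\leqslant\QI(G_u,\cP_u)$. A quasi-isometry of $G$ taking one edge at $u$ to another must fix $u$. Hence $H$ is transitive on the oriented lines of each colour.

If $u$ has free type, attach a fin to each line of the rigid tree. The quotients by $G_u$ and $G'_{u'}$ serve as $X_u$ and $X'_{u'}$, and Theorem \ref{thm:fins} gives an equidistributed common cover.

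If $u$ has discrete type, choose a finite index subgroup $\Lambda\trianglelefteq H$ contained in both groups. Conjugation by $h\in H$ is an automorphism of $\Lambda$ that preserves its pattern, colours and lengths. It therefore makes the $\Lambda$-covers of $X_u$ and $X'_{u'}$ into a common cover. Take the disjoint union of these as $h$ runs over coset representatives for $H/\Lambda$. The finite group $H/\Lambda$ is transitive on the set $\Omega_c$ of $\Lambda$-orbits of oriented lines of colour $c$, and the corresponding circles have a common length $\ell_c$. Exactly $[G_u:\Lambda]\ell(s)/\ell_c$ of them lie over $s$, and similarly for $s'$. Thus
\[m(s,s')=\ell_c\cdot\frac{[H:\Lambda]}{|\Omega_c|}\cdot\frac{[G_u:\Lambda]\ell(s)}{\ell_c}\cdot\frac{[G'_{u'}:\Lambda]\ell(s')}{\ell_c},\]
which has the form \eqref{eq:equi}.

In either case, the boundary circles of a component represent non-conjugate maximal cyclic subgroups. By Theorem \ref{thm:omni}, each component has a finite cover with the prescribed boundary lengths. Take copies of these covers so that the total degree over each component is the same. This multiplies $m$ by a constant.
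\end{proof}

\subsection{Cylindrical vertices}

For a cylindrical vertex $v$, put $\ell(v)=\max_{e\in\lk(v)}\ell(e)$. The next lemma expresses the invariance of the stretch factors of \cite{CashenMartin} and the cylinder ratios of \cite{SW} in our setting.

\begin{lem}\label{lem:ratios}
Let $v$ be an oriented cylindrical vertex of $\Gamma\sqcup\Gamma'$, and orient its edges accordingly.
\begin{enumerate}
\item For $e\in\lk(v)$, the ratio $\ell(e)/\ell(v)$ depends only on the colour of $e$.
\item The proportion of the edges at $v$ that have colour $c$ depends only on $c$ and the colour of $v$.
\end{enumerate}
\end{lem}
\begin{proof}
We work in the trees. Let $f$ be a quasi-isometry carrying $v$ to an oriented vertex $v'$. All edges at $v$ have the same stabiliser, and likewise at $v'$. So by \eqref{eq:stretch} the ratio $\ell(e)/\ell(\hat fe)$ is the same for all $e\in\lk(v)$. It must then equal $\ell(v)/\ell(v')$, which proves (1).

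If the stabiliser of $v$ is cyclic, then it fixes the finite link of $v$, and (2) is clear. Otherwise write the stabiliser as $Z_v\times\langle t\rangle$, and choose $h:\lk(v)\to\Z$ with $h(te)=h(e)+1$. Choose $h'$ at $v'$ similarly. Each fibre of $h$ or $h'$ is a set of orbit representatives. The coset that Theorem \ref{thm:Pap} associates to $e$ is uniformly close to $t^{h(e)}Z_v$, and likewise at $v'$. Hence $h\circ\hat f^{-1}$ takes the fibres of $h'$ to sets of uniformly bounded diameter. It follows that $\hat f(h^{-1}[1,n])$ is a union of fibres of $h'$, apart from a number of edges that is bounded independently of $n$. Letting $n\to\infty$ gives (2).
\end{proof}

\begin{lem}\label{lem:cylcover}
Let $v\in V_1\Gamma$ and $v'\in V_1\Gamma'$ have the same colour, and let $n\geq1$. There is an equidistributed common cover of $X_v$ and $X'_{v'}$ in which each circle over $S_e$ has length $n\ell(v')\ell(e)$.
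\end{lem}
\begin{proof}
Let $k,k'$ be the valences of $v,v'$, and write the vertex groups as $\langle z\rangle\times\langle t\rangle$ and $\langle z'\rangle\times\langle t'\rangle$. In the cyclic case $t$ and $t'$ are trivial and $k=k'$. Take the covers corresponding to
\[\langle z^{n\ell(v')},t^{k'}\rangle\quad\text{and}\quad\langle (z')^{n\ell(v)},(t')^{k}\rangle.\]
They have the same number of boundary circles. Choose orientations of $v$ and $v'$ of the same colour, and orient these circles accordingly. By Lemma \ref{lem:ratios}, the two covers have the same number $n_c$ of circles of each colour $c$, and circles of the same colour have the same length. In each cover all the circles represent the first of the displayed generators. So every colour-preserving bijection of the circles is realised by a homotopy equivalence, and gives a common cover.

Take the disjoint union over all such pairs of orientations and all such bijections. Oriented circles $s,s'$ of colour $c$ determine a pair of orientations, and only this pair and its reverse contribute to $m(s,s')$. The numbers $n_{c'}$ for this pair depend only on $c$, and a given lift of $s$ is sent to a given lift of $s'$ by a proportion $1/n_c$ of the bijections. The numbers of lifts do not depend on $s$ or $s'$. So $m(s,s')$ depends only on $c$. The same is true of $\ell(s)$ and $\ell(s')$, and \eqref{eq:equi} follows.
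\end{proof}

\section{A common finite cover}\label{sec:global}

\begin{prop}\label{prop:rigid}
Let $G$ be admissible, with all non-cylindrical vertices rigid and all cylinder stabilisers virtually abelian. Then $G$ is quasi-isometrically rigid.
\end{prop}
\begin{proof}
Virtually abelian cylinder groups are balanced, so they are virtually $\Z$ or $\Z^2$. By Theorem \ref{thm:Pap}, Lemma \ref{lem:length} and the rigidity of abelian groups \cite{Pansu}, any $G'$ quasi-isometric to $G$ satisfies the same hypotheses. By Proposition \ref{prop:product} we may assume that we are in the setting of Section \ref{sec:local}.

Fix a sufficiently divisible $n$. For each pair $x\in V\Gamma$, $x'\in V\Gamma'$ of the same colour, take the common cover $W_{x,x'}$ given by Lemma \ref{lem:cylcover} or Lemma \ref{lem:rigidcover}. In the latter we use $\mu(e,e')=n\ell(v')\ell(e)$, where $v'$ is the cylindrical endpoint of $e'$. Circles over a given pair $(s,s')$ then have the same length on the rigid side as on the cylindrical side. It remains to make their numbers agree.

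Let $L_x(c)$ and $L_{x'}(c)$ be the total lengths of the oriented circles of colour $c$ in $X_x$ and $X'_{x'}$, and let $L'(c)$ be the total in $X'$. Let $d$ and $d'$ be the degrees of $W_{x,x'}$ over $X_x$ and $X'_{x'}$. Then $dL_x(c)=d'L_{x'}(c)$ for all $c$. So, as $x'$ runs over the vertices with the colour of $x$, the functions $L_{x'}$ are proportional to each other. On the colours that occur at $x$ their sum is $L'$. Thus $L_{x'}(c)=\rho_{x'}L'(c)$ on these colours, for a positive rational $\rho_{x'}$. Summing \eqref{eq:equi} over $s'$ gives $d=k_cL_{x'}(c)$, and therefore
\[m(s,s')=\frac{d}{\rho_{x'}}\cdot\frac{\ell(s)\ell(s')}{L'(c)}.\]
Take $M\rho_{x'}/d$ copies of $W_{x,x'}$, with $M$ chosen to make all these numbers integers. For each pair $(s,s')$ of colour $c$, the circles over $(s,s')$ now have total length $M\ell(s)\ell(s')/L'(c)$ on the rigid side, and also on the cylindrical side. So we can match them bijectively. We use the same matching for the reversed pair.

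Glue the covers of the $X_x$ according to this matching, using isomorphisms of covers of the circles $S_e$. This gives a finite cover of $X$. The same matching gives a finite cover of $X'$. For each matched pair of circles the two gluing maps preserve orientation, so they are homotopic. Hence the two covers are homotopy equivalent. Corresponding components give isomorphic finite index subgroups of $G$ and $G'$.
\end{proof}

\section{Failure of rigidity}\label{sec:failure}

\subsection{Hanging vertex groups}

Let $\Sigma_g$ be the oriented surface of genus $g$ with one boundary component. We identify the boundary subgroups of these surfaces using their positive generators. Flexibility of the following kind appears in \cite{BN,CashenMartin}. We give a direct proof of the case that we need.

\begin{lem}\label{lem:zigzag}
For $g\geq2$ there is a quasi-isometry $\pi_1\Sigma_g\to\pi_1\Sigma_{3g-2}$ compatible with the boundary subgroups.
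\end{lem}
\begin{proof}
Let $R_n$ be the $n$-regular tree with a cyclic order on the edges at each vertex. It is unique up to isomorphism. Its \emph{faces} are the oriented lines that bound its thickening. The surface $\Sigma_g$ has a trivalent spine with $6g-3$ edges. The surface $\Sigma_{3g-2}$ has a spine with two vertices joined by $n=6g-3$ edges. So the two groups act freely and cocompactly on $R_3$ and $R_n$. In both cases the faces correspond to the cosets of the boundary subgroup, whose generator translates its face by $12g-6$. It is enough to find a quasi-isometry $R_3\to R_n$ that is bijective on faces, and that on each face is uniformly close to an orientation-preserving isometry.

Root $R_3$. A vertex of depth at least two is a left or a right child. Say that a left child \emph{prefers} its right child, and that a right child prefers its left child. At depth less than two choose preferences arbitrarily. Repeatedly take an unused vertex of least depth, and use up the descending path of $n-2$ vertices that starts there and follows preferences. The descendants of such a vertex are unused, so this partitions the vertices into paths. Collapsing the paths gives a quasi-isometry onto $R_n$ that is bijective on faces.

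A face of $R_3$ consists of two rays descending from its top vertex. On such a ray $x_0,x_1,\dots$, the vertices $x_2,x_3,\dots$ are all left children or all right children. So only the first two edges of the ray can be collapsed, and each face loses at most four edges.
\end{proof}

\begin{prop}\label{prop:hanging}
An admissible group with a hanging vertex is far from rigid.
\end{prop}
\begin{proof}
By Proposition \ref{prop:models} we may assume that $G$ is torsion-free, that some $u_0\in V_0\Gamma$ carries an orientable hanging surface of genus $g\geq2$, and that each cylindrical vertex of $\Gamma$ has valence at least two. Pass to a finite cover of $\Gamma$ without multiple edges, and replace $u_0$ by a lift. Now every cylindrical vertex has a neighbour other than $u_0$.

The surface at $u_0$ contains a copy of $\Sigma_g$. Let $G^{(k)}$ be the group obtained by replacing it with $\Sigma_{1+3^k(g-1)}$. Split along the boundary of this subsurface and apply Lemmas \ref{lem:glue} and \ref{lem:zigzag}, using identity maps at the other vertices. This shows that all the $G^{(k)}$ are quasi-isometric. We will show that $G$ is commensurable to $G^{(k)}$ for only finitely many $k$. The same argument applies with any $G^{(j)}$ in place of $G$, so the proposition will follow.

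Let $H$ embed with finite index in both $G$ and $G'=G^{(k)}$, and let $\Gamma_H$ be the quotient of its tree of cylinders. For a vertex or edge $x$ of $\Gamma_H$, let $d(x)$ and $d'(x)$ be the indices of $H_x$ in the corresponding stabilisers of $G$ and $G'$. At a vertex $x$, the numbers $d(e)$ for the edges over any one incident edge of $\Gamma$ add up to $d(x)$. The same holds for $d'$.

Call $u\in V_0\Gamma_H$, and the edges at $u$, \emph{small} if $u$ does not lie over $u_0$ under the embedding in $G'$. Put
\[\sigma=\sum_{u\text{ small}}\vol(H_u)\Big/\sum_{u\in V_0\Gamma_H}\vol(H_u).\]
By multiplicativity, $\sigma$ is the proportion of $\sum_u\vol(G'_u)$ that does not come from $u_0$. This depends only on $k$, and tends to zero as $k\to\infty$.

We now bound $\sigma$ from below. Here $\gtrsim$ and $\asymp$ hide positive constants that are independent of $H$ and $k$. Let $v\in V_1\Gamma_H$. Its image has a neighbour other than $u_0$, so
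\[\sum_{e\in\lk(v)\text{ small}}d'(e)\;\geq\; d'(v)\;\gtrsim\sum_{e\in\lk(v)}d'(e).\]
The cylinder groups do not depend on $k$. So Lemma \ref{lem:cyl}(2) gives $d(e_1)\asymp d(e_2)$ and $d'(e_1)\asymp d'(e_2)$ for all $e_1,e_2\in\lk(v)$. Hence the comparison between the two sums also holds with $d$ in place of $d'$. Summing over $v$ gives $\sum_{e\text{ small}}d(e)\gtrsim\sum_ed(e)$. Finally, $\vol(H_u)\asymp d(u)\asymp\sum_{e\in\lk(u)}d(e)$ for each $u\in V_0\Gamma_H$. Therefore $\sigma\gtrsim1$, which bounds $k$.
\end{proof}

\subsection{Unbalanced cylinders}

\begin{prop}\label{prop:unbalanced}
Let $G$ be admissible, with all non-cylindrical vertices rigid. If some cylinder stabiliser is unbalanced, then $G$ is far from rigid.
\end{prop}
\begin{proof}
Let $\nu$ be a $p$-adic valuation such that $\nu\circ\Delta$ is non-zero on some cylinder stabiliser. Call an edge \emph{marked} if $\nu\circ\Delta$ is non-zero on the stabiliser of its cylindrical endpoint. This is unaffected by passing to finite index subgroups. The groups $G_N$ of Proposition \ref{prop:models} have marked edges.

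Let $b$ generate the stabiliser of a marked edge $e$ of $G_N$. There is a relation $gb^rg^{-1}=b^s$ with $\nu(r)<\nu(s)$, and by Proposition \ref{prop:models}(2) we can take $(r,s)$ from a finite list independent of $N$. If $b$ has order $o$ in a finite quotient, then $\gcd(o,r)=\gcd(o,s)$, and so $\nu(o)\leq\nu(r)$. Hence $\nu([\langle b\rangle:H_e])\leq\nu(r)$ for every finite index subgroup $H\leqslant G_N$. Together with Proposition \ref{prop:models}(3), this gives a constant $K$, independent of $N$ and $H$, such that
\[|\nu(\ell(H_e))-\nu(N)|\leq K\quad\text{for all marked edges }e.\]
The set of lengths of marked edges is an isomorphism invariant of $H$. So $G_N$ and $G_{N'}$ are not commensurable if $|\nu(N)-\nu(N')|>2K$.
\end{proof}

\subsection{Higher rank cylinders}

The next argument extends the example in \cite[Section 7]{SW}.

\begin{prop}\label{prop:rank}
Let $G$ be admissible, with balanced cylinder stabilisers. If one of them is not virtually abelian, then $G$ is far from rigid.
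\end{prop}
\begin{proof}
We may assume that $G$ is in product form. For a cylindrical vertex $v$ of $T$, put
\[\kappa(v)=-\chi(G_v/Z_v)\big/\big|\lk(v)/G_v\big|.\]
On passing to a finite index subgroup $H$, the numerator and denominator are both multiplied by the index of the image of $H_v$ in $G_v/Z_v$. So the finite set of values of $\kappa$ is a commensurability invariant of groups in product form.

Some $F_v$ is non-abelian. For each $r\geq2$ there is a bi-Lipschitz bijection $\F_r\to F_v$ \cite{Pap95}, and its product with the identity of $Z_v$ is compatible. By Lemma \ref{lem:glue}, replacing $F_v$ by $\F_r$ gives a group quasi-isometric to $G$. In these groups $\kappa(v)\to\infty$ as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:JSJ}]
The group $G$ is admissible. If it has a hanging vertex, apply Proposition \ref{prop:hanging}. Otherwise every non-cylindrical vertex is rigid, by hypothesis or by Proposition \ref{prop:examples}. By Remark \ref{rem:relhyp}, the theorem then follows from Propositions \ref{prop:rigid}, \ref{prop:unbalanced} and \ref{prop:rank}.
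\end{proof}

\section{The classification}\label{sec:class}

Call a group \emph{exceptional} if it is commensurable to $\Z\times\F_2$ or to $\BS(1,n)$ for some $n\geq1$. The next lemma is essentially due to \cite{FM,MSW1,Whyte01}.

\begin{lem}\label{lem:exceptional}
Exceptional groups are quasi-isometrically rigid. Every other one-ended cylinder group is far from rigid.
\end{lem}
\begin{proof}
Whyte \cite{Whyte01} proved that a finite graph of infinite cyclic groups satisfies exactly one of the following: it is virtually $\Z\times\F_r$, it is $\BS(1,n)$ with $|n|\geq2$, or it is quasi-isometric to $\BS(2,3)$. He also showed that the groups $\BS(2,p)$, for odd primes $p$, are pairwise non-commensurable groups of the third kind. By Lemma \ref{lem:GBS}, applied to a subgroup of index at most two, every cylinder group is quasi-isometric to a graph of infinite cyclic groups. So it suffices to prove the first assertion.

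For $\Z^2$ see \cite{Pansu}. A group quasi-isometric to $\Z\times\F_2$ is a cylinder group by \cite[Theorem 2]{MSW1}. It is balanced by Lemma \ref{lem:GBS} and Whyte's trichotomy, so Lemma \ref{lem:cyl}(1) applies. By \cite{FM}, a group quasi-isometric to $\BS(1,n)$, with $n\geq2$, is commensurable to it modulo a finite normal subgroup. So it is virtually a central extension, by a group of finite order $k$, of a group $\BS(1,m)=\langle a,t\mid tat^{-1}=a^m\rangle$ commensurable to $\BS(1,n)$. Lifts of $a$ and $t$ satisfy $ta^kt^{-1}=a^{km}$. Hence $\langle a^k,t\rangle$ projects isomorphically to a finite index subgroup of $\BS(1,m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for one-ended groups]
Closed hyperbolic surface groups are quasi-isometrically rigid \cite{Tukia,Gabai,CJ}. Closed hyperbolic manifold groups of dimension at least three are far from rigid, since arithmetic lattices give infinitely many commensurability classes \cite{Borel}. Their JSJ decompositions are trivial. Lemma \ref{lem:exceptional} covers groups that are virtually $\Z^2$, and all cylinder groups. Note that a cylinder group satisfying (1) is virtually abelian, as in Remark \ref{rem:relhyp}.

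Let $G\in\mathscr D$ be any other one-ended group, and let $A$ be a non-elementary vertex group of its JSJ tree. If $A$ is QH then it is virtually free. Otherwise $A$ is a finitely generated subgroup of a vertex group $V\in\mathscr V$ of the defining splitting. If $V$ is virtually a free group or a surface group, then $A\in\mathscr V$. If $V$ has dimension at least three, then it does not split over virtually cyclic subgroups. It is then elliptic in the JSJ tree, so $A=V$.

Thus all JSJ vertex groups lie in $\mathscr V$. As $G$ is neither in $\mathscr V$ nor a cylinder group, it is admissible. By Proposition \ref{prop:examples}, Theorem \ref{thm:JSJ} applies.
\end{proof}

The remaining case uses ideas of Whyte \cite{Whyte99} and Lazarovich--Stark \cite{LS} for non-rigidity, and of Behrstock--Januszkiewicz--Neumann \cite{BJN} for rigidity.

\begin{proof}[Proof of Theorem \ref{thm:main} in general]
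Virtually free groups are quasi-isometrically rigid, so assume that $G$ has infinitely many ends and at least one one-ended factor. Each such factor $P$ lies in $\mathscr D$. Indeed, $P$ acts cocompactly on a subtree of the defining tree of $G$, with finitely generated stabilisers, and each one-ended vertex group of that tree lies in $P$ or meets it in a finite group.

We use two facts. First, finitely presented infinite-ended groups are quasi-isometric exactly when their one-ended factors represent the same set of quasi-isometry classes \cite{PW}. Second, for a finitely generated torsion-free group let $s$ be the number of factors in its Grushko decomposition, cyclic ones included, minus one. By the Kurosh theorem, passing to a subgroup of index $d$ multiplies $s$ by $d$.

Suppose that some factor is not exceptional. By the one-ended case we can choose torsion-free representatives $P_1,\dots,P_k$ for the distinct quasi-isometry classes of factors, with $P_1$ not exceptional. Then $G$ is quasi-isometric to $P_1*\dots*P_k*\F_r$ for every $r\geq1$. If $P_1$ is far from rigid, then varying $P_1$ gives infinitely many commensurability classes. Otherwise $P_1$ is a surface group or is admissible. Its commensurability class then has a positive multiplicative invariant $\omega$, namely $\vol$ or the sum of $\vol$ over the non-cylindrical vertex groups. The sum of $\omega$ over the Grushko factors in this class is again multiplicative. Its ratio to $s$, which is $\omega(P_1)/(k+r-1)$, is therefore a commensurability invariant. So varying $r$ shows that $G$ is far from rigid.

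Now suppose that all the factors are exceptional, and let $G'$ be quasi-isometric to $G$. By Lemma \ref{lem:exceptional}, the factors of $G$ and $G'$ represent the same commensurability classes. These factors are residually finite and virtually torsion-free, hence so are $G$ and $G'$. Passing to finite index subgroups, we may assume that $G$ and $G'$ are torsion-free and each has $\Z$ as a free factor. In each class choose a group $P_i$, of the form $\Z\times\F_m$ or $\BS(1,m)$, that embeds with finite index in every factor of that class. Actions of free factors on a finite set can be chosen independently. So, after passing to further finite index subgroups,
\[G=P_1^{*a_1}*\dots*P_k^{*a_k}*\F_r,\qquad G'=P_1^{*a'_1}*\dots*P_k^{*a'_k}*\F_{r'},\]
with $a_i,a'_i,r,r'\geq1$. Let $n$ be the product of the parameters $m$. Each $P_i$ contains a copy of itself of any index congruent to $1$ modulo $n$.

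Choose large multiples $d,d'$ of $n$ with $d\,s(G)=d'\,s(G')$. Let $G$ act on $d$ points as follows. One generator of $\F_r$ acts as a $d$-cycle, and the others act trivially. Each copy of $P_i$ has $na'_i-1$ fixed points and one further orbit, of size $d-na'_i+1$, with stabiliser isomorphic to $P_i$. A point stabiliser in $G$ then has $d\,s(G)+1$ Grushko factors. For each $i$ exactly $na_ia_i'$ of them are isomorphic to $P_i$, and the remaining factors are cyclic. The symmetric construction gives an isomorphic subgroup of index $d'$ in $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sample}]
In any free or cyclic splitting of $G$ the group $\pi_1M$ is elliptic. Hence so is $w_2$, and hence so is $A$. It follows that $G$ is one-ended and that the amalgam is a JSJ decomposition. The vertex group $A$ is not hanging, because a hyperbolic surface with one boundary component splits relative to its boundary. Finally $G$ is hyperbolic \cite{BF}, so Theorem \ref{thm:main}(1) applies.
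\end{proof}

\section{Counterexample for general vertex groups}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. Here a \emph{cyclic tree} is a tree with a group action whose edge stabilisers are trivial or infinite cyclic. A non-cyclic subgroup fixes at most one vertex of such a tree.

Let $Q$ be a finitely presented infinite simple group with an element $\zeta$ of order two, such as Thompson's group $V$ \cite{CFP}. The Rips construction \cite{Rips} gives a torsion-free $C'(1/6)$ group $R$ and a surjection $\pi:R\to Q$ with finitely generated non-cyclic kernel $K$. The group $R$ is hyperbolic and virtually special \cite{Wise04,Agol}. Put $L=\pi^{-1}\langle\zeta\rangle$, and let $\alpha:L\to\Z/2$ be the homomorphism with kernel $K$. By \cite[Theorem C]{Kapovich}, $K$ contains a free subgroup of rank two that is malnormal in $R$. So we can choose $1\neq b\in K$ that is not a proper power in $R$.

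Let $D$ be a closed hyperbolic 3-manifold group, and let $1\neq c\in D$ not be a proper power. Choose finite generating sets $U_L$ for $L$ and $U_D$ for $D$ that avoid $\langle b\rangle$ and $\langle c\rangle$ respectively. Subscripts will denote copies of $D$ and of its elements. Define
\[A=\langle R,D_0,D_1\mid b=c_0=c_1\rangle.\]
For $\epsilon\in\Z/2$ and $j=(x,y,n,i)\in J:=U_D\times U_D\times U_L\times\Z/2$, define
\[w^\epsilon_j=x_i\cdot n\,y_{i+\epsilon\alpha(n)}\,n^{-1}\in A,\qquad G_\epsilon=\langle A,\ D_j\ (j\in J)\mid w_j^\epsilon=c_j\ (j\in J)\rangle.\]

View $A$ as a tripod of groups with $\langle b\rangle$ at the centre, and let $S$ be its Bass--Serre tree. Let $o$ and $q_i$ be the vertices fixed by $R$ and $D_i$. The segment $I=[q_i,nq_{i+\epsilon\alpha(n)}]$ has length four and midpoint $o$. Each of the two factors of $w=w_j^\epsilon$ fixes an endpoint of $I$ and moves the adjacent edge of $I$. So $w$ acts hyperbolically, with
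\begin{equation}\label{eq:axis}
\operatorname{Axis}(w)=\bigcup_{k\in\Z}w^k(I\cup x_iI).
\end{equation}
The groups $A$ and $G_\epsilon$ are built by repeatedly amalgamating along an infinite cyclic subgroup that is malnormal in one factor. Hence they are torsion-free, hyperbolic \cite{BF} and virtually special \cite{Wise21}.

\begin{lem}\label{lem:counterJSJ}
The groups $A$ and $G_\epsilon$ are one-ended, and their defining splittings are JSJ decompositions without hanging vertex groups.
\end{lem}
\begin{proof}
It suffices to show that their vertex groups are elliptic in every cyclic tree, since the edge groups are infinite and none of $R$, $D$ and $A$ is virtually free. The group $D$ has no free or cyclic splitting.

Let $R$ act on a cyclic tree. If $K$ fixes a vertex, then that vertex is unique and $R$ fixes it. Otherwise $K$ acts cocompactly on its minimal subtree, which is $R$-invariant. Then $KR_e$ has finite index in $R$ for some edge $e$, which is impossible as $Q$ is not virtually cyclic. So $R$ is elliptic.

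Now let $G_\epsilon$ act on a cyclic tree, and let $p_i$ be the vertex fixed by $D_i$ for $i\in\Z/2$. Each $w_j^\epsilon$ lies in $D_j$, so is elliptic. Fix $n\in U_L$ and $i$, and consider the generators of $D_i$ and $nD_{i+\epsilon\alpha(n)}n^{-1}$. They are elliptic and so are their pairwise products. By Serre's lemma \cite{Serre} they have a common fixed point, so $p_i=np_{i+\epsilon\alpha(n)}$. It follows that $np_i=p_{i+\epsilon\alpha(n)}$ for all $n\in L$. Thus $K$ fixes $p_0$, $p_1$ and the vertex fixed by $R$. These three vertices must coincide, so $A$ is elliptic.
\end{proof}

\begin{lem}
$G_0$ and $G_1$ have isomorphic Cayley graphs.
\end{lem}
\begin{proof}
Fix finite presentations of $R$ and $D$, and words for $b$, $c$ and the elements of $U_L$ and $U_D$. These give presentation complexes for $G_0$ and $G_1$. Extend $\pi$ to $G_\epsilon\to Q$ by killing all copies of $D$, and let $Z_\epsilon$ be the corresponding cover. It has vertex set $Q$ and contains the $K$-cover of the complex for $R$. At each vertex $q$ it also contains copies $D_i(q)$ and $D_j(q)$ of the complex for $D$.

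Choose $\theta:Q\to\Z/2$ with $\theta(q\zeta)=\theta(q)+1$ for all $q$. Then $\theta(q\pi(n))=\theta(q)+\alpha(n)$ for $n\in L$. Map $Z_0$ to $Z_1$ by the identity on the $K$-cover, and by
\[D_i(q)\to D_{i+\theta(q)}(q),\qquad D_{(x,y,n,i)}(q)\to D_{(x,y,n,i+\theta(q))}(q).\]
This permutes the 2-cells for the relations $b=c_i$. The lift of $w^0_{(x,y,n,i)}$ at $q$ runs through $D_i(q)$ and $D_i(q\pi(n))$. Its image runs through $D_{i+\theta(q)}(q)$ and $D_{i+\theta(q)+\alpha(n)}(q\pi(n))$, and is the lift of $w^1_{(x,y,n,i+\theta(q))}$ at $q$. So the map extends to an isomorphism $Z_0\to Z_1$, and the universal covers are isomorphic.
\end{proof}

\begin{lem}
$G_0$ and $G_1$ are not commensurable.
\end{lem}
\begin{proof}
Let $\cP_\epsilon$ be the line pattern induced on $A$ by the splitting of $G_\epsilon$. Define a graph $\Theta_\epsilon$ whose vertices are those of $S$ at distance two from $o$, namely the $gq_i$ with $g\in R$. Join two of them if they lie, together with $o$, on the axis of a line in $\cP_\epsilon$. By \eqref{eq:axis}, the edges of $\Theta_\epsilon$ are the $R$-translates of the pairs $\{q_i,nq_{i+\epsilon\alpha(n)}\}$ with $n\in U_L$. The $R$-stabiliser of $q_i$ is $\langle b\rangle\leqslant K$, so the component containing $gq_i$ has vertex set
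\[\{gnq_{i+\epsilon\alpha(n)}\mid n\in L\}.\]
The $R$-stabiliser of this component is $gLg^{-1}$ if $\epsilon=0$, and is $K$ if $\epsilon=1$.

Suppose that $\phi:H_0\to H_1$ is an isomorphism between finite index subgroups of $G_0$ and $G_1$. We apply Theorem \ref{thm:Pap} and Lemma \ref{lem:counterJSJ} twice. First, $A$ is not quasi-isometric to $D$, since only $A$ has a non-trivial JSJ decomposition. So after a conjugation $\phi$ maps $H_0\cap A$ onto $H_1\cap A$, taking the pattern induced by $\cP_0$ to the pattern induced by $\cP_1$. Second, $S$ is the tree of cylinders of $A$, because $\langle b\rangle$ is malnormal in $R$, $D_0$ and $D_1$. So $\phi$ induces a $\phi$-equivariant automorphism of $S$. The groups $R$ and $D$ have different cohomological dimensions, so after a further conjugation in $A$ this automorphism fixes $o$.

We obtain an isomorphism $\Theta_0\to\Theta_1$ that is equivariant with respect to $\phi:R_0\to R_1$, where $R_\epsilon=H_\epsilon\cap R$. Comparing the stabilisers of components gives $\phi(L\cap R_0)=K\cap R_1$. Hence $L\cap R_0$ is normal in $R_0$. But $Q$ has no proper finite index subgroup, so $\pi(R_0)=Q$ and $\pi(L\cap R_0)=\langle\zeta\rangle$. This makes $\langle\zeta\rangle$ normal in $Q$, a contradiction.
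\end{proof}

The three lemmas prove Theorem \ref{thm:counter}.

\end{document}
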